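\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ub}{\bar u}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title{New way integrals for covers of symplectic groups are Eulerian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\pi$ and $\tau$ be genuine cuspidal automorphic representations of the $m$-fold covers of $Sp_{2r}(\A)$ and $GL_k(\A)$. Put $n=m$ if $m$ is odd and $n=m/2$ otherwise. We prove that the integral of a cusp form against a theta series and an Eisenstein series on a cover of $Sp_{2nkr}$ is Eulerian for all data, and represents $L^S(ns+\tfrac12,\pi\times\tau)$ with an explicit normalizing factor. For every $\pi$ the integral can be made nonzero. The result is unconditional if $k=1$ or $m\le2$. Otherwise we assume the two conjectures under which Kaplan constructs the inducing data. The case $r=k=1$, $m$ odd, proves a conjecture of Liu.
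\end{abstract}
\maketitle

\section{Introduction}

A Rankin--Selberg integral usually owes its Euler product to the local uniqueness of the model to which it unfolds. Piatetski-Shapiro and Rallis \cite{PS-R} discovered that one can do without uniqueness. Their new way integral for $Sp_{2r}$ unfolds to a Fourier coefficient along the Siegel parabolic subgroup. It is Eulerian because the unramified computation gives the same factor for every local functional of that kind. Ginzburg and Soudry \cite{G-S2} recovered this integral from the generalized doubling integral of \cite{C-F-G-K}, and found a version for $Sp_4\times GL_2$. Yan \cite{Y} proved that this version is Eulerian, and Jin and Yan \cite{J-Y} treated $Sp_{2r}\times GL_k$ for all even $r$.

On covering groups even Whittaker models are not unique, so it is natural to try this method there. Bump and Friedberg \cite{B-F} and Ginzburg \cite{G} did so for covers of $GL_r$. For covers of symplectic groups, Kaplan \cite{K} developed the doubling method. From Kaplan's integral, Liu \cite{L} derived a new way type integral on the $n$-fold cover of $SL_2$, $n$ odd, with $\tau$ on a cover of $GL_1$. Liu proves that it represents $L^S(ns+\tfrac12,\pi\times\tau)$ for the special sections which the derivation produces. The integral itself is not unfolded in \cite{L}. Liu conjectures that it is Eulerian for all data \cite[Conjecture 1]{L}, and records Ginzburg's suggestion that the construction should extend to $Sp_{2r}$.

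In this paper we prove the conjecture, together with its extension to all ranks and to covers of all degrees. Let $\pi$, $\tau$ and $n$ be as in the abstract, and let $T$ be an invertible symmetric matrix of size $r$. We study
\begin{equation}\label{eq:integral}
\mathcal I(\varphi,\Phi,f_s)=\int\limits_{[Sp_{2r}]}\ \int\limits_{[U]}\varphi(g)\,\theta^\Phi(ug)\,E(f_s)(ug)\,du\,dg .
\end{equation}
Here $\varphi$ lies in $\overline\pi$, the theta series is attached to $T$, and $E(f_s)$ is an Eisenstein series on a cover of $Sp_{2nkr}$ induced from a generalized Speh representation of $\tau$. The group $U$ is the unipotent radical of a parabolic subgroup with Levi part $GL_r^{nk-1}\times Sp_{2r}$. The shape of \eqref{eq:integral} is taken from \cite{J-Y} and \cite{L}, whose integrals are special cases. Our main result, Theorem~\ref{thm:main}, says that for arbitrary data
\[
\mathcal I(\varphi,\Phi,f_s)=\frac{L^S(ns+\tfrac12,\pi\times\tau)}{d^S(s)}\ \mathcal I_S(\varphi,\Phi_S,f_{s,S}).
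\]
The factor $d^S(s)$ is the normalizing factor of $E(f_s)$, an explicit product of $L$-functions of $\tau$. For every $\pi$, generic or not, the factor $\mathcal I_S$ can be made entire and nonzero at any given point.

The proof has a global and a local part. Globally, we unfold \eqref{eq:integral} to the $T$-th Fourier coefficient of $\varphi$. Locally, we compare with the doubling integral, as Jin and Yan do in the linear case. We regard the unramified doubling kernel as a generating function in the sense of \cite{B-F,G}, and show that its $T$-th Fourier coefficient is a scalar multiple of the new way kernel (Proposition~\ref{prop:compare}). This is an unramified local form, in all ranks, of the identity of \cite[Theorem 1]{L}.

The main difficulty is to evaluate the scalar. It is a Jacquet integral on a cover of a symplectic group, and on covers the Casselman--Shalika formula is a sum rather than a product. We compute one auxiliary integral in two ways, by writing a hyperbolic plane first in diagonal and then in antidiagonal form. This gives a difference equation in $s$ which determines the Jacquet integral (Theorem~\ref{thm:J}).

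For $m>2$ and $k>1$, Kaplan's construction of the Speh representations rests on \cite[Conjectures 50, 51]{K}. In that range we assume them for $\tau$, in order to define \eqref{eq:integral}. They are known if $k=1$ or $m\le2$, and then nothing in this paper is conditional.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} states the main theorem and unfolds the integral. Section~\ref{sec:FJ} contains the local descent and the evaluation of the Jacquet integral, and Section~\ref{sec:L} completes the proof. Two global lemmas are postponed to Section~\ref{sec:lemmas}.

\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{General Notations}
Fix positive integers $m,r,k$, and put $n=m/\gcd(m,2)$ and $\ell=nk$. We assume $\ell\ge2$; for $\ell=1$ the group $U$ is trivial and the integral is of the type in \cite{PS-R}. As in \cite{K,L}, let $F$ be a number field containing $\mu_{2m}$. Fix a nontrivial character $\psi$ of $F\backslash\A$, and write $[H]=H(F)\backslash H(\A)$.

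The group $Sp_{2d}$ acts on $F^d\oplus(F^d)^*$ and contains the elements
\[
\hat\alpha=\begin{pmatrix}\alpha&\\&{}^t\alpha^{-1}\end{pmatrix},\qquad
u(b)=\begin{pmatrix}I&b\\&I\end{pmatrix},\qquad
\ub(z)=\begin{pmatrix}I&\\z&I\end{pmatrix},
\]
where $\alpha\in GL_d$ and $b,z$ lie in the space $\Sym_d$ of symmetric matrices. The Siegel parabolic subgroup $P_d$ consists of the elements $\hat\alpha u(b)$. We have
\begin{equation}\label{eq:comm}
\ub(z)\hat\alpha=\hat\alpha\,\ub({}^t\alpha z\alpha),\qquad
\ub(z)u(b)=u(b)\,\widehat{(I-bz)}\,\ub(z-zbz)\quad\text{if }bzb=0 .
\end{equation}
Matrices of size $\ell c$ are written in blocks of size $c$. Let $V=V_c\subset GL_{\ell c}$ be the group of block upper unipotent matrices, and put
\[
\psi_V(v)=\psi\Big(\sum_{i=1}^{\ell-1}\tr v_{i,i+1}\Big),\qquad \Sym^0=\{z\in\Sym_{\ell r}:z_{11}=0\}.
\]
Let $S_0$ be a finite set of places containing the archimedean places, the divisors of $6m$, and the places where $\psi$ or $\tau$ ramifies. Outside $S_0$ we write $\OO,\varpi,q$ for the ring of integers, a uniformizer and the order of the residue field. We put $K=Sp_{2d}(\OO)$ and give integral points measure $1$.

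\subsection{Covering Groups and the Weil Representation}
Let $\wt{Sp}_{2d}$ be the fiber product of Matsumoto's $m$-fold cover and the metaplectic double cover. It is a central extension by $\mu_m\times\mu_2$. A tilde over a subgroup denotes its preimage, and this defines $\wt{GL}_d$. Genuine representations are those on which $\mu_m$ acts by a fixed faithful character and $\mu_2$ acts trivially.

We use the following standard facts \cite[\S2]{K}. The cover splits canonically over $Sp_{2d}(F)$, over unipotent subgroups, and over $K$ outside $S_0$. These splittings agree on unipotent elements, and conjugation preserves the lifts of unipotent elements. The preimages of the two factors of $Sp_{2d}\times Sp_{2d'}\subset Sp_{2d+2d'}$ are commuting copies of $\wt{Sp}_{2d}$ and $\wt{Sp}_{2d'}$. In particular \eqref{eq:comm} holds in the cover. For the second identity, note that the conjugate of $\ub(z)$ by $u(-b)$ is being factored inside one unipotent subgroup. We suppress the splittings from the notation.

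Let $T\in\Sym_c(F)$ be invertible and put $T'=-(4T)^{-1}$. The Weil representation $\Omega_T$ of $\wt{Sp}_{2d}$ on $\mathcal S(\Mat_{c\times d})$ satisfies
\begin{equation}\label{eq:weil}
\begin{gathered}
\Omega_T(\hat\alpha)\phi(\xi)=\chi_T(\alpha)|\det\alpha|^{c/2}\phi(\xi\alpha),\qquad
\Omega_T(u(b))\phi(\xi)=\psi(\tr T\xi b\,{}^t\xi)\phi(\xi),\\
(\Omega_T(\ub(z))\phi)^\wedge(\eta)=\psi(\tr T'\eta z\,{}^t\eta)\,\phi^\wedge(\eta),
\end{gathered}
\end{equation}
where $\phi^\wedge(\eta)=\int\phi(\xi)\psi(\tr\xi\,{}^t\eta)\,d\xi$. We call the characters $\chi_T$ of $\wt{GL}_d$ the Weil characters. They satisfy $\chi_{T_1\oplus T_2}=\chi_{T_1}\chi_{T_2}$ and $\chi_{-T}=\chi_T^{-1}$. Their restrictions to the diagonal torus are invariant under the Weyl group of $Sp_{2d}$.

We say that $\chi_T$ has \emph{orthogonal type} if the symbol $(\cdot,\cdot)_m(\cdot,\cdot)_2^{c}$ has odd order, that is, if $n$ and $m+c$ are odd. Otherwise it has \emph{symplectic type}. The trivial character has orthogonal type exactly when $m$ is odd.

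\subsection{Unramified $L$-factors}
Let $\pi$ and $\tau$ be unitary genuine irreducible cuspidal automorphic representations of $\wt{Sp}_{2r}(\A)$ and $\wt{GL}_k(\A)$. Consider a place outside $S_0$ where $\pi$ is unramified. Let $h_i(x)$ be Steinberg's torus element for the root $2e_i$. The elements $h_i(\varpi^n)$ are central in the torus. They act on the inducing data of $\pi$ and $\tau$ by scalars $t_1,\dots,t_r$ and $a_1,\dots,a_k$, which we call the parameters.

The matrix $\diag(a_1,\dots,a_k)$ defines $L(s,\tau,\wedge^2)$, $L(s,\tau,\Sym^2)$ and their product $L(s,\tau\times\tau)$. For a Weil character $\chi$ put
\[
e(s,\chi)=\prod_{j}\big(1-\chi(h_1(\varpi^n))\,a_jq^{-ns-1/2}\big)^{-1}=L(ns+\tfrac12,\tau\chi)
\]
if $\chi$ has orthogonal type, and $e(s,\chi)=1$ otherwise. The tensor product factor of \cite{K} is
\begin{equation}\label{eq:Lfactor}
L(ns+\tfrac12,\pi\times\tau)=e(s,1)\prod_{i,j}\prod_{\pm}\big(1-t_i^{\pm1}a_jq^{-ns-1/2}\big)^{-1}.
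\end{equation}
Let $\rho_0,\rho_1,\rho_2,\dots$ alternate between $\wedge^2$ and $\Sym^2$, starting with $\wedge^2$ in the orthogonal type and with $\Sym^2$ in the symplectic type. Define
\[
d_c(s,\chi)=e(s+\tfrac c2,\chi)\prod_{j=0}^{nc-1}L(2ns+nc-j,\tau,\rho_j).
\]
If $T$ has size $c'$, then $\chi$ and $\chi\chi_T^{-1}$ have different types exactly when $nc'$ is odd. Hence
\begin{equation}\label{eq:dmult}
d_{c+c'}(s,\chi)\,e(s+\tfrac c2,\chi\chi_T^{-1})=d_{c'}(s+\tfrac c2,\chi)\,d_c(s,\chi\chi_T^{-1}).
\end{equation}

\subsection{The Generalized Speh Representations}\label{sec:speh}
If $m>2$ and $k>1$, assume from now on that $\tau$ satisfies \cite[Conjectures 50, 51]{K}. Let $\Delta_c$ be the generalized Speh representation of $\wt{GL}_{\ell c}(\A)$ attached to $\tau$. After enlarging $S_0$, the following hold for $c\le2r$ \cite[Theorem 54, Corollary 55, \S3]{K}.
\begin{enumerate}
\item[(S1)] Outside $S_0$, the local component of $\Delta_c$ is the irreducible unramified subrepresentation of
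$\tau|\det|^{\frac{1-nc}{2n}}\times\tau|\det|^{\frac{3-nc}{2n}}\times\dots\times\tau|\det|^{\frac{nc-1}{2n}}$.
\item[(S2)] This component has no generalized Whittaker functional for a nilpotent orbit with a part larger than $\ell$. It has a unique $(V,\psi_V)$-equivariant functional $\lambda$ taking the value $1$ on a fixed spherical vector $w^0$.
\item[(S3)] The global functional $\lambda(w)=\int_{[V]}w(v)\psi_V^{-1}(v)\,dv$ is nonzero. For $S\supset S_0$ it is the product of a functional $\lambda_S$ and of the local functionals outside $S$.
\end{enumerate}
By uniqueness, the local $\lambda$ is invariant under $\diag(y,\dots,y)$ for $y\in GL_c(\OO)$.

Let $\mathcal U$ be the unipotent radical of the stabilizer of a flag in $F^{\ell r}$ with successive quotients $M_1,M_2,\dots$. A character of $[\mathcal U]$ has the form $\psi(\sum\tr\beta_iv_{i,i+1})$ with linear maps $\beta_i:M_i\to M_{i+1}$.

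\begin{lemma}\label{lem:vanish}
If a composite of $\ell$ consecutive maps $\beta_i$ is nonzero, then the corresponding Fourier coefficient vanishes on $\Delta_r$.
\end{lemma}
\begin{proof}
At a place outside $S_0$, the coefficient gives degenerate Whittaker functionals for the nilpotent element $\sum\beta_i$, which has a Jordan block of size greater than $\ell$. By \cite[Theorem A]{G-G-S1}, a nonzero degenerate Whittaker functional gives a nonzero generalized one for the same orbit; see \cite[\S2]{G-G-S2} for covering groups. Now apply (S2).
\end{proof}

Let $I_c(s,\chi)$ be the representation of $\wt{Sp}_{2\ell c}$ obtained by normalized smooth induction from $\Delta_c\,\chi|\det|^s$ on $\wt P_{\ell c}$. We view its sections as functions with values in $\Delta_c$.

\section{Main Theorem}\label{sec:main}

\subsection{The Integral}
Write $F^{\ell r}=E_1\oplus\dots\oplus E_\ell$ with $E_i=F^r$. Let $G=Sp(E_1\oplus E_1^*)\subset Sp_{2\ell r}$, let $P_G$ be its Siegel parabolic subgroup, and let $N$ be the unipotent radical of $P_G$. Put
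\[
U=\{\hat v\,\ub(z):v\in V_r,\ z\in\Sym^0\}.
\]
This is the unipotent radical of the stabilizer of the flag $E_\ell^*\subset E_\ell^*\oplus E_{\ell-1}^*\subset\dots\subset\mathbb E$, where $\mathbb E=E_\ell^*\oplus\dots\oplus E_2^*$.

Fix an invertible $T\in\Sym_r(F)$. The representation $\Omega_T$ of $\wt G$ on $\mathcal S(\Mat_r)$ extends to a representation $\omega$ of $\wt G\ltimes U$ by
\begin{equation}\label{eq:omega}
\begin{aligned}
\omega(\hat v)\Phi(\xi)&=\psi\Big(-\tr\xi v_{12}-\sum_{i\ge2}\tr v_{i,i+1}\Big)\Phi(\xi),\\
\omega(\ub(z))\Phi(\xi)&=\psi(\tr T'z_{22})\,\Phi(\xi-2T'z_{21}).
\end{aligned}
\end{equation}
It is the Schr\"odinger--Weil representation of a Jacobi group, twisted by a character of $U$. Put $\theta^\Phi(h)=\sum_{\xi\in\Mat_r(F)}\omega(h)\Phi(\xi)$.

Let $f_s$ be a holomorphic section of $I_r(s,\chi_T^{-1})$, with Eisenstein series $E(f_s)$, and let $\varphi$ be a smooth cusp form in $\overline\pi$. The integrand of \eqref{eq:integral} is then invariant under $\mu_m\times\mu_2$. For any symmetric $T$ put
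\[
\varphi_T(g)=\int_{[\Sym_r]}\varphi(u(b)g)\,\psi(\tr Tb)\,db .
\]
We say that the data are unramified outside $S\supset S_0$ if, at each place outside $S$, the matrix $T$ is unimodular, $\varphi$ and $f_s$ are fixed by $K$, and $\Phi$ has as local factor the characteristic function $\Phi^0$ of $\Mat_r(\OO)$. All data are unramified outside some finite $S$. Then $f_s$ is the product of a section $f_{s,S}$ and of the normalized spherical sections. Define
\[
\mathcal I_S(\varphi,\Phi_S,f_{s,S})=\int\limits_{N(F_S)\backslash G(F_S)}\ \int\limits_{\Sym^0(F_S)}
\varphi_T(g)\,\omega(\ub(z)g)\Phi_S(I)\,\lambda_S\big(f_{s,S}(\ub(z)g)\big)\,dz\,dg .
\]

\begin{theorem}\label{thm:main}
Let $\pi$ and $\tau$ be as in Section~\ref{sec:prelim}.
\begin{enumerate}
\item For all data unramified outside $S$, and for $\mathrm{Re}(s)$ large,
\[
\mathcal I(\varphi,\Phi,f_s)=\frac{L^S(ns+\tfrac12,\pi\times\tau)}{d^S_r(s,\chi_T^{-1})}\ \mathcal I_S(\varphi,\Phi_S,f_{s,S}).
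\]
\item There are an invertible $T$ and a form $\varphi\in\overline\pi$ with $\varphi_T(1)\ne0$. For any such pair, unramified outside $S$, and any compact subset of $\mathbb C$, one can choose $\Phi_S$ and $f_{s,S}$ so that $\mathcal I_S$ is entire and has no zero in that subset.
\end{enumerate}
\end{theorem}

Take $r=k=T=1$ and $m=n\ge3$ odd. Then $\wt{Sp}_{2\ell r}$ is the $2n$-fold cover of $Sp_{2n}$, and $\Delta_1$ is the theta representation. Conjugating by a rational monomial matrix and rescaling the variable of $\Phi$ turns \eqref{eq:integral} into the integral of \cite[Theorem 1]{L}. Here we read the Weil factor $\gamma_\psi$ of \cite{L} as $\chi_1^{-1}$. The opposite convention would only twist $\tau$ by a quadratic character.

\begin{corollary}
Conjecture 1 of \cite{L} is true. For all data, the factor of Liu's new way integral outside $S$ is
\[
L^S(ns+\tfrac12,\pi\times\tau)\Big/\prod_{j=1}^{(n+1)/2}L^S(2ns+2j-1,\tau,\Sym^2).
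\]
\end{corollary}

\subsection{The Unfolding}
Put $R=GU$ and $R'=P_GU$. The Eisenstein series is a sum over the rational Lagrangians $L=\gamma^{-1}F^{\ell r}$ of the terms $f_L(h)=f_s(\gamma h)(1)$. Let $X(L)$ be the image of $L\cap\mathbb E^\perp$ in $\mathbb E^\perp/\mathbb E=E_1\oplus E_1^*$. It is a Lagrangian, so it can be moved to $E_1$ by $G(F)$. Regarding $\varphi$ as a function on $\wt R(\A)$, we obtain
\begin{equation}\label{eq:expanded}
\mathcal I(\varphi,\Phi,f_s)=\int\limits_{R'(F)\backslash R(\A)}\varphi(h)\sum_{X(L)=E_1}\ \sum_{\xi\in\Mat_r(F)}\omega(h)\Phi(\xi)\,f_L(h)\,dh .
\end{equation}

\begin{lemma}\label{lem:conv}
For $\mathrm{Re}(s)$ large, \eqref{eq:expanded} converges with absolute values inside the sums.
\end{lemma}

The proof is given in Section~\ref{sec:lemmas}.

\begin{proposition}\label{prop:unfold}
For $\mathrm{Re}(s)$ large, $\mathcal I(\varphi,\Phi,f_s)$ equals the absolutely convergent integral
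\[
\int\limits_{N(\A)\backslash G(\A)}\ \int\limits_{\Sym^0(\A)}\varphi_T(g)\,\omega(\ub(z)g)\Phi(I)\,\lambda\big(f_s(\ub(z)g)\big)\,dz\,dg .
\]
\end{proposition}
\begin{proof}
By \eqref{eq:weil} and \eqref{eq:omega}, the group $R'(F)$ permutes the terms $(L,\xi)$ of \eqref{eq:expanded}. Each orbit contributes the integral of one term over $R(\A)$ modulo the stabilizer of the pair. To show that a contribution vanishes, it suffices to find a unipotent subgroup of the stabilizer whose automorphic quotient gives a zero inner integral.

The unipotent radical of the stabilizer of $\mathbb E$ moves $L$ to the sum of $E_1$, $L\cap\mathbb E$, and the annihilator of $L\cap\mathbb E$ in $E_2\oplus\dots\oplus E_\ell$. An element of $V(F)$ then makes $L\cap\mathbb E$ graded. So we may assume
\[
L=E_1\oplus\bigoplus_{i\ge2}(C_i\oplus D_i),
\]
where $D_i\subset E_i^*$ and $C_i\subset E_i$ is its annihilator. View $\xi$ as a map $E_1\to E_2$, and $T'$ as a map $E_2^*\to E_2$.

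Let $U'$ be the group of elements $\hat v\ub(z)\in U$ which stabilize $L$ and have $z_{21}=0$. It fixes $(L,\xi)$. It acts on the left of $\omega(h)\Phi(\xi)$ by the character
\[
\psi_\xi(\hat v\ub(z))=\psi\Big(\tr T'z_{22}-\tr\xi v_{12}-\sum_{i\ge2}\tr v_{i,i+1}\Big).
\]
The function $f_L$ is left invariant under the kernel of $U'\to GL(L)$, so we may assume that $\psi_\xi$ is trivial on this kernel. Test this on $v_{i,i+1}\in\Hom(E_{i+1}/C_{i+1},C_i)$, with $C_1=E_1$, and on $z_{22}$ with image in $D_2$. We get
\[
C_2\subset\dots\subset C_\ell,\qquad D_\ell\subset\dots\subset D_2,\qquad \xi E_1\subset C_2,\qquad T'D_2\subset C_2 .
\]

For $i<j$, the entry $v_{ij}$ induces maps $C_j\to C_i$ and (if $i\ge2$) $D_i\to D_j$, which are arbitrary and independent. The matrix $z$ induces arbitrary maps $C_j\to D_i$, except that $C_1\to D_2$ is zero. Hence the image of $U'$ in $GL(L)$ is the full unipotent radical $\mathcal U$ of a flag with successive quotients
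\[
D_\ell,\ \dots,\ D_3,\quad M=D_2\oplus E_1,\quad C_2,\ \dots,\ C_\ell .
\]
Up to signs, $\psi_\xi$ is given by the inclusions above and by
\[
\beta:M\to C_2,\qquad\beta(d,x)=\xi x-2T'd .
\]
The integral over $[U']$ applies the corresponding Fourier coefficient to a form in $\Delta_r$. If $D_3\ne0$, then $D_3\to M\to C_2\to\dots\to C_\ell$ is an injective composite of $\ell$ maps, and the coefficient vanishes by Lemma~\ref{lem:vanish}. So we may assume that $M$ is the first quotient.

Suppose that $\ker\beta\ne0$. Since $T'$ is injective, $\ker\beta$ is the graph of a map from a nonzero subspace $X_0\subset E_1$ to $D_2$. The elements $\ub(z)$ whose only entries are $z_{21}\in\Hom(E_1,D_2)$ and its transpose fix $L$, and they replace $\xi$ by $\xi-2T'z_{21}$. So we may assume that $\ker\beta=X_0$.

The group $\Hom(M/X_0,X_0)$ normalizes $\mathcal U$ and fixes its character. Expand the coefficient along this group. A nonconstant term corresponds to a nonzero map $X_0\to M/X_0$, followed by $\ell-1$ injective maps, so it vanishes by Lemma~\ref{lem:vanish}. The coefficient is therefore invariant under $\Hom(M/X_0,X_0)(\A)$.

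Let $N_0$ be the unipotent radical of the stabilizer of $X_0$ in $G$. It fixes $(L,\xi)$, normalizes $U'$, and acts on $L$ through $\Hom(M/X_0,X_0)$. Since $\xi X_0=0$, the function $\omega(h)\Phi(\xi)$ is left invariant under $N_0(\A)$. So the integral over $[N_0U']$ contains the constant term of $\varphi$ along $N_0$, which is zero.

It remains to treat injective $\beta$. Since $\dim M=r+\dim D_2$ and $\dim C_2=r-\dim D_2$, we then have $L=F^{\ell r}$ and $\xi$ invertible. These pairs form one orbit, and the stabilizer of $(F^{\ell r},I)$ is $N\widehat V$. Integration over $[N\widehat V]$ produces $\varphi_T$ and $\lambda$, and gives the formula.
\end{proof}

\section{Fourier--Jacobi Descent}\label{sec:FJ}

\subsection{Local Notations}
Until the end of Section~\ref{sec:unr}, $F$ denotes the completion at a place outside $S_0$. Let $f^\chi_{c,s}\in I_c(s,\chi)$ be the spherical section with value $w^0$ at $1$. For unimodular $T\in\Sym_c(\OO)$ define the Jacquet integral
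\[
J_c(s,\chi,T)=\int_{\Sym_{\ell c}}\lambda\big(f^\chi_{c,s}(\ub(z))\big)\,\psi(\tr Tz_{11})\,dz .
\]
Since $\lambda$ is invariant under the diagonal $GL_c(\OO)$, it depends only on the $GL_c(\OO)$-class of $T$.

We have $f^\chi_{c,s}(h)=q^{-sj(h)}f^\chi_{c,0}(h)$, where $q^{j(h)}$ is the largest absolute value of a maximal minor of the bottom half of $h$. For fixed $h$, the integer $j(\ub(z)h)$ tends to $+\infty$ with $z$. We read all integrals over $z$ as formal Laurent series in $q^{-s}$. Each coefficient is an integral over a compact set, which justifies the changes of order below. In particular $J_c$ is a power series with constant term $1$.

Write $F^{\ell(c+c')}=A\oplus B$, with $A=\bigoplus A_i$ and $B=\bigoplus B_i$. Here $A_i$ and $B_i$ are spanned by the first $c$ and the last $c'$ coordinates of the $i$-th block. A symmetric matrix $z$ has components $z^A\in\Sym(A)$, $z^B\in\Sym(B)$ and $x=(x_{ij})$, where $x_{ij}$ has rows in $B_i$ and columns in $A_j$. Thus $\ub(z)=\ub(z^B)\ub(x)\ub(z^A)$. Let $V_A$ and $V_B$ be the copies of $V_c$ and $V_{c'}$.

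By (S1) and induction in stages, there is a map $p:\Delta_{c+c'}\to\Delta_c\otimes\Delta_{c'}$ with $p(w^0)=w^0\otimes w^0$ and
\begin{equation}\label{eq:p}
p\left(\begin{pmatrix}\alpha&*\\&\beta\end{pmatrix}w\right)=|\det\alpha|^{\frac{(\ell-1)c'}2}|\det\beta|^{-\frac{(\ell-1)c}2}(\alpha\otimes\beta)\,p(w)
\end{equation}
for $\alpha\in\wt{GL}(A)$ and $\beta\in\wt{GL}(B)$. Put $\lambda'=(\lambda\otimes\lambda)\circ p$ and $f=f^\chi_{c+c',s}$. By \eqref{eq:p}, the restriction of $p\circ f$ to $\wt{Sp}(B\oplus B^*)$ is $w^0\otimes f^\chi_{c',s+c/2}$.

\subsection{Root Exchange}
When $c=c'$, put $z_0=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)\in\Sym_{2c}$. The formula for $\lambda$ in the next proof is the decomposition of the $(k,c)$ functional used in \cite{C-F-G-K,K}.

\begin{lemma}\label{lem:exchange}
Let $g\in\wt{Sp}(A_1\oplus A_1^*)$. The integral $\int_{\mathcal Z}\lambda(f(\ub(z)g))\psi(\varepsilon(z))\,dz$ is unchanged when $\lambda$ is replaced by $\lambda'$, in each of the following cases:
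\begin{enumerate}
\item[(i)] $\mathcal Z=\Sym_{\ell(c+c')}$ and $\varepsilon(z)=\tr Tz_{11}$;
\item[(ii)] $c=c'$, $\mathcal Z=\{z:z_{11}=z_0\}$ and $\varepsilon(z)=\tr x_{12}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y\subset GL(A\oplus B)$ consist of the matrices $\left(\begin{smallmatrix}I&\\y&I\end{smallmatrix}\right)$ with $y_{ij}=0$ unless $i<j$. Let $X$ consist of the matrices $\left(\begin{smallmatrix}I&e\\&I\end{smallmatrix}\right)$ with $e_{ij}=0$ unless $i,j\ge2$. Let $\Lambda$ be a functional on a smooth representation which is $X$-invariant and $(V_B,\psi_V)$-equivariant. We claim that $y\mapsto\Lambda(yw)$ has compact support in $Y$, and that the support lies in $Y(\OO)$ if $X(\OO)$ and $Y(\OO)$ fix $w$.

Suppose that the block rows of $y$ after the $i$-th vanish, and let $e$ be supported in block column $i+1$. Then $ey=0$, so
\[
\begin{pmatrix}I&\\y&I\end{pmatrix}\begin{pmatrix}I&e\\&I\end{pmatrix}
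=\begin{pmatrix}I&e\\&I+ye\end{pmatrix}\begin{pmatrix}I&\\y&I\end{pmatrix},\qquad I+ye\in V_B .
\]
If $\Lambda(yw)\ne0$, it follows that $\psi(\sum_j\tr y_{ij}e_{j,i+1})=1$ whenever $e$ fixes $w$. So the $i$-th row is bounded, and it is integral in the second case. Absorb this row into $w$, which gives finitely many vectors, and continue with $i-1$. Starting from $i=\ell-1$, this proves the claim.

We have $V=V'Y$, where $V'$ is the stabilizer of $A$ in $V$, and $\lambda'$ is $(V',\psi_V)$-equivariant. By the claim, $w\mapsto\int_Y\lambda'(yw)\,dy$ converges and equals $1$ at $w^0$. It is an integral over $V'\backslash V$, so it is $(V,\psi_V)$-equivariant. By (S2) it equals $\lambda$.

Now put $\Lambda(f)=\int_{\mathcal Z}\lambda'(f(\ub(z)))\psi(\varepsilon(z))\,dz$. The groups $X$, $Y$ and $V_B$ fix $A_1\oplus B_1$ pointwise. Acting by $z\mapsto{}^t\alpha z\alpha$, they preserve $\mathcal Z$ and $\varepsilon$. In case (ii) this uses that $Y$ changes $x_{12}$ by $z^B_{11}y_{12}=0$. Hence the claim applies to $\Lambda$, and the given integral is $\int_Y\Lambda(\hat yg\cdot f)\,dy$. Since $g$ commutes with $X$ and $Y$, the translate $g\cdot f$ is fixed by $X(\OO)$ and $Y(\OO)$. So the integral is $\Lambda(g\cdot f)$.
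\end{proof}

\subsection{Descent of the Spherical Section}
The next proposition is an unramified local form of the Fourier--Jacobi descent of Eisenstein series in \cite{I,G-S1,L}. Let $T\in\Sym_{c'}(\OO)$ be unimodular. For $\xi\in\Mat_{c'\times\ell c}$ and $h\in\wt{Sp}(A\oplus A^*)$ put
\[
D(\xi,h)=\iint(1\otimes\lambda)\,p\big(f(\ub(z^B)\ub(x)h)\big)\,\psi(\tr Tz^B_{11})\,dz^B\,dx\in\Delta_c ,
\]
where $x$ runs over the matrices with first block row $\xi$.

\begin{proposition}\label{prop:descent}
Let $\phi^0$ be the characteristic function of $\Mat_{c'\times\ell c}(\OO)$. Then
\[
D(\xi,h)=J_{c'}(s+\tfrac c2,\chi,T)\ \Omega_T(h)\phi^0(\xi)\ f^{\chi\chi_T^{-1}}_{c,s}(h).
\]
\end{proposition}
\begin{proof}
Both sides are right $K$-invariant. For $b\in\Sym(A)$ apply \eqref{eq:comm} with $z^A=0$. The element $I-bz$ preserves $p$, and $zbz$ lies in $\Sym(B)$ and has first block $\xi b\,{}^t\xi$. Hence
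\[
D(\xi,u(b)h)=\psi(\tr T\xi b\,{}^t\xi)\,D(\xi,h).
\]
Similarly $D(\xi,\hat\alpha h)=\chi(\alpha)|\det\alpha|^{\mu}\Delta_c(\alpha)D(\xi\alpha,h)$. The section, \eqref{eq:p} and the change of variable in $x$ give
\[
\mu=s+\tfrac{\ell(c+c')+1}2+\tfrac{(\ell-1)c'}2-(\ell-1)c'=s+\tfrac{\ell c+1}2+\tfrac{c'}2 .
\]
By \eqref{eq:weil} the right hand side obeys the same two rules. So we may take $h=1$.

Let $W(h)=\int(1\otimes\lambda)p(f(\ub(z^B)h))\psi(\tr Tz^B_{11})\,dz^B$. Then $W(1)=J_{c'}(s+\tfrac c2,\chi,T)w^0$, and it suffices to show that $W(\ub(x))\ne0$ only for integral $x$. The function $W$ is left invariant under the unipotent radical of the stabilizer of $A$. It transforms by $\psi_V$ under $V_B$ and by $\psi(-\tr Tz^B_{11})$ under $\ub(z^B)$.

By the Iwasawa decomposition in $GL(A\oplus B^*)$, we have $W(\ub(x))=W(\hat\alpha\hat\beta)$ with $\alpha\in\wt{GL}(A)$ and $\beta\in\wt{GL}(B)$. Here $\beta$ is block upper triangular, and
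\[
\beta B(\OO)=\{y\in B(\OO):{}^txy\text{ is integral}\}.
\]
So its diagonal blocks $\beta_i$ are integral. Suppose $W(\hat\alpha\hat\beta)\ne0$. Right translation by integral elements $\ub(z^B)$ and by $V_B(\OO)$ shows that $\beta_1^{-1}T\,{}^t\beta_1^{-1}$ and all $\beta_{i+1}^{-1}\beta_i$ are integral. Hence every $\beta_i$ is unimodular, and $x$ is integral.
\end{proof}

\begin{corollary}\label{cor:mult}
For unimodular $T_1$ and $T_2$ of sizes $c$ and $c'$,
\[
J_{c+c'}(s,\chi,T_1\oplus T_2)=J_{c'}(s+\tfrac c2,\chi,T_2)\,J_c(s,\chi\chi_{T_2}^{-1},T_1).
\]
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:exchange}(i), the left hand side is $\iint\lambda(D(\xi,\ub(z^A)))\psi(\tr T_1z^A_{11})\,d\xi\,dz^A$, with $D$ formed from $T_2$. Apply Proposition~\ref{prop:descent}, and note that $\int\Omega_{T_2}(\ub(z^A))\phi^0(\xi)\,d\xi=1$ by \eqref{eq:weil}.
\end{proof}

\subsection{Reduction to the General Linear Group}
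In this subsection $c=c'$. The reduction follows \cite{C-F-G-K,K}. Put
\[
f^\sharp(h)=\int_{\Sym(B)}p\big(f(\ub(z^B)h)\big)\,dz^B .
\]
This is a standard intertwining integral. Its value is a spherical section induced from the stabilizer of the flag $A\subset A\oplus B^*$, with data $\Delta_c\chi|\det|^{s-c/2}\otimes\Delta_c^*\chi|\det|^{-s-c/2}$. Here $\Delta_c^*$ is $\Delta_c$ viewed as a representation of $\wt{GL}(B^*)$, so it is attached to the parameters $a_j^{-1}$.

Let $\mathcal F_s$ be the normalized spherical section on $\wt{GL}(A\oplus B^*)$ induced from $\Delta_c|\det|^s\otimes\Delta_c^*|\det|^{-s}$ on the stabilizer of $A$. Then, for a scalar $\mathfrak c(s)$,
\begin{equation}\label{eq:sharp}
f^\sharp=\mathfrak c(s)\,\chi\,|\det|^{\ell c+\frac{1-c}2}\,\mathcal F_s\qquad\text{on }\wt{GL}(A\oplus B^*).
\end{equation}
Put $b_c(s)=\prod_{i=1}^{nc}L(2ns+i,\tau\times\tau)$.

\begin{lemma}\label{lem:GK}
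We have $\mathfrak c(s)/b_c(s)=e(s,\chi)/d_{2c}(s,\chi)$.
\end{lemma}
\begin{proof}
By the Gindikin--Karpelevich formula for covers \cite{Ga1}, $\mathfrak c(s)$ is the product of the factors $(1-q^{-1}x_\gamma)/(1-x_\gamma)$ over the roots $\gamma$ in $\Sym(B)$. Here $x_\gamma$ is the value of the inducing character at $h_\gamma(\varpi^{n_\gamma})$. We have $n_\gamma=n$, except that $n_\gamma=2n$ for long roots in the symplectic type.

The elements $h_\gamma(x)$ for short $\gamma$, and $h_\gamma(x^2)$ for long $\gamma$, are commutators of torus elements with Weyl elements. So $\chi$ is trivial on them. By (S1), the parameters of $\Delta_c|\det|^{s+c/2}$ are $a_jq^{-\sigma_i}$, where $\sigma_i=ns+i-\frac12$ and $1\le i\le nc$. Therefore
\[
\mathfrak c(s)=\frac{e(s,\chi)}{e(s+c,\chi)}\prod_i\frac{L(2\sigma_i,\tau,\rho_0)}{L(2\sigma_i+1,\tau,\rho_0)}\prod_{i<i'}\frac{L(\sigma_i+\sigma_{i'},\tau\times\tau)}{L(\sigma_i+\sigma_{i'}+1,\tau\times\tau)} .
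\]
The product over $i'$ telescopes, and we get
\[
\mathfrak c(s)=\frac{e(s,\chi)}{e(s+c,\chi)}\prod_{i=1}^{nc}\frac{L(2ns+2i-1,\tau,\rho_0)\,L(2ns+2i,\tau,\rho_1)}{L(2ns+nc+i,\tau\times\tau)} .
\]
Dividing by $b_c(s)$ gives the lemma.
\end{proof}

We quote two computations on covers of general linear groups, written in our coordinates. For $c=1$,
\begin{equation}\label{eq:suzuki}
\int(\lambda\otimes\lambda)\big(\mathcal F_s(\ub(x))\big)\,\psi(x_{11})\,dx=b_1(s)^{-1}.
\end{equation}
Indeed, for a representation induced from theta representations of $\wt{GL}_n$ with parameters $y_1,y_2,\dots$, the Jacquet integral of the spherical vector is $\prod_{i<j}\prod_{l=1}^n(1-q^{-l}y_i/y_j)$. This formula goes back to Suzuki \cite{S}; for our covers see \cite{K}, and also \cite{Ga2,C}. By induction in stages, \eqref{eq:suzuki} is the part of this product which pairs $a_iq^{-ns}$ with $a_j^{-1}q^{ns}$.

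The second is Kaplan's unramified doubling integral for $\wt{GL}_c\times\wt{GL}_k$ \cite[\S4]{K}, from which \cite[Theorem 66]{K} is deduced. Let $\omega_\sigma$ be the normalized spherical function of an anti-genuine unramified representation $\sigma$ of $\wt{GL}(A_1)$ with parameters $t_1,\dots,t_c$. Then
\begin{equation}\label{eq:GL}
\int\limits_{GL(A_1)}\int\limits_{x_{11}=I}\omega_\sigma(\alpha)\,(\lambda\otimes\lambda)\big(\mathcal F_s(\ub(x)\hat\alpha)\big)\,\psi(\tr x_{12})\,dx\,d\alpha
=\frac{\prod_{i,j,\pm}(1-t_i^{\pm1}a_jq^{-ns-\frac12})^{-1}}{b_c(s)} .
\end{equation}

The next lemma removes the variable $z^A$ when we reduce to these formulas.

\begin{lemma}\label{lem:support}
Let $i\in\{1,2\}$. Let $W$ be a right $K$-invariant function on $\wt{Sp}_{4\ell c}$ which is left invariant under $u(\Sym(A))$ and satisfies
\[
W(\hat v\,\ub(x)h)=\psi_V(v)\,\psi(-\tr x_{1i})\,W(h)
\]
for all $v\in V_A$ and all $x$, subject to $v_{12}=x_{11}=0$ if $i=2$. Let $z\in\Sym(A)$, with $z_{11}=0$ if $i=2$. If $W(\ub(z))\ne0$, then $z$ is integral.
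\end{lemma}
\begin{proof}
Write $\ub(z)\in u(b)\hat\alpha K$ inside $Sp(A\oplus A^*)$, with $\alpha$ block upper triangular. Then
\[
\Lambda=\alpha A(\OO)=\{y\in A(\OO):zy\text{ is integral}\},
\]
so $\alpha$ is integral. Right translation by integral elements $\ub(x)$ and $\hat v$ shows that $\alpha_i^{-1}$ is integral, and that $\alpha_{j+1}^{-1}\alpha_j$ is integral for $j\ge i$. So the diagonal blocks $\alpha_j$ with $j\ge i$ are unimodular.

If $i=1$, then $\Lambda=A(\OO)$ and we are done. If $i=2$, then $A(\OO)=\Lambda+A_1(\OO)$. The bilinear form $z$ is integral on $\Lambda\times A(\OO)$ and zero on $A_1\times A_1$, so it is integral.
\end{proof}

\subsection{The Value of the Jacquet Integral}

\begin{theorem}\label{thm:J}
For every Weil character $\chi$ of a unimodular form and every unimodular $T\in\Sym_c(\OO)$,
\[
J_c(s,\chi,T)=\frac{e(s,\chi\chi_T^{-1})}{d_c(s,\chi)} .
\]
\end{theorem}
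\begin{proof}
First let $T$ be the antidiagonal matrix of size $2$ with entries $\frac12$, so that $\chi_T=1$. Use the decomposition $A\oplus B$ with blocks of size $1$. Then $\tr Tz_{11}=x_{11}$, and Lemma~\ref{lem:exchange}(i) gives
\[
J_2(s,\chi,T)=\int W(\ub(z^A))\,dz^A,\qquad W(h)=\int(\lambda\otimes\lambda)\big(f^\sharp(\ub(x)h)\big)\psi(x_{11})\,dx .
\]
By Lemma~\ref{lem:support} with $i=1$, this is $W(1)$. By \eqref{eq:sharp}, \eqref{eq:suzuki} and Lemma~\ref{lem:GK}, it equals $e(s,\chi)/d_2(s,\chi)$. So the theorem holds for this $T$. It therefore holds for the equivalent forms $\diag(-t,t)$, $t\in\OO^\times$.

Let $Q(s,\chi,T)$ be the quotient of the two sides of the theorem. It is a power series in $q^{-s}$ with constant term $1$. By Corollary~\ref{cor:mult} and \eqref{eq:dmult},
\begin{equation}\label{eq:Q}
Q(s,\chi,T_1\oplus T_2)=Q(s+\tfrac c2,\chi,T_2)\,Q(s,\chi\chi_{T_2}^{-1},T_1),
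\end{equation}
where $c$ is the size of $T_1$. Apply this to $(\chi,\diag(-t,t))$ and to $(\chi\chi_t^{-1},\diag(t,-t))$. We obtain
\[
Q(s+\tfrac12,\chi,t)\,Q(s,\chi\chi_t^{-1},-t)=1,\qquad Q(s+\tfrac12,\chi\chi_t^{-1},-t)\,Q(s,\chi,t)=1 .
\]
Hence $Q(s+1,\chi,t)=Q(s,\chi,t)$. The shift multiplies the coefficient of $q^{-js}$ by $q^{-j}$, so $Q(s,\chi,t)=1$. Every unimodular $T$ can be diagonalized over $\OO$, and \eqref{eq:Q} finishes the proof.
\end{proof}

\section{The $L$-function Represented by the Integral}\label{sec:L}

\subsection{The Generating Function}
Take $c=c'=r$ and $\chi=1$, so that $f=f^1_{2r,s}$. Identify $A_i$ with $E_i$, so that $G=Sp(A_1\oplus A_1^*)$. In our coordinates, the kernel of the unramified doubling integral is the genuine function
\[
Z_s(g)=\int_{z_{11}=z_0}\lambda\big(f(\ub(z)g)\big)\,\psi(\tr x_{12})\,dz,\qquad g\in\wt G .
\]
Up to sign, the maximal minors of the bottom half of $\ub(z)g$ include $1$ and all entries of $g$. So $Z_s$ is a power series in $q^{-s}$ whose coefficients have compact support.

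By Lemma~\ref{lem:exchange}(ii) we may replace $\lambda$ by $\lambda'$. Let $b\in\Sym(A_1)$ and apply \eqref{eq:comm} to $\ub(z)u(b)$. The element $I-bz$ multiplies $\lambda'$ by $\psi(-\tr bz^A_{12})$. The substitution $z\mapsto z-zbz$ preserves the measure, replaces $x_{12}$ by $x_{12}-bz^A_{12}$, and replaces $z^B_{11}=0$ by $-b$. Therefore
\begin{equation}\label{eq:Zb}
Z_s(u(b)g)=\int\limits_{z^A_{11}=0,\ x_{11}=I,\ z^B_{11}=-b}\lambda'\big(f(\ub(z)g)\big)\,\psi(\tr x_{12})\,dz .
\end{equation}

\begin{proposition}\label{prop:generating}
The function $Z_s$ is bi-$K$-invariant. For every unramified $\pi$, it acts on the spherical vector of $\overline\pi$ by the scalar $L(ns+\tfrac12,\pi\times\tau)/d_{2r}(s,1)$.
\end{proposition}
\begin{proof}
Right invariance is clear. The group $K$ is generated by the elements $u(b)$ and $\ub(b)$ with $b$ integral. Left invariance under $u(b)$ follows from \eqref{eq:Zb}, since $\ub(z^B_{11})$ commutes with $g$ and lies in $K$.

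Next, $Z_s(\ub(b)g)$ is the defining integral taken over $z_{11}=\left(\begin{smallmatrix}b&I\\I&0\end{smallmatrix}\right)$. Let $b'$ be the copy of $b$ in $\Sym(B_1)$. Put $y=\left(\begin{smallmatrix}I&\\-b&I\end{smallmatrix}\right)$ and $y'=\diag(I,y,\dots,y)$. The element $u(b')\widehat{y'}$ is integral and commutes with $g$. Insert it before $g$ and move it to the left by \eqref{eq:comm}. Since $\diag(y,\dots,y)$ fixes $\lambda$, we gain the factor $\psi(-\tr bz^B_{12})$. At the same time $z_{11}$ becomes $z_0$, and $x_{12}$ becomes $x_{12}-z^B_{12}b$. So $Z_s(\ub(b)g)=Z_s(g)$.

Realize $\overline\pi$ as a constituent of the representation induced from an unramified $\sigma$ on $\wt P_G$. The scalar is the integral of $\omega_\sigma(\alpha)$ against
\[
|\det\alpha|^{-\frac{r+1}2}\int Z_s(u(b)\hat\alpha)\,db .
\]
Put $W(h)=\int_{x_{11}=I}(\lambda\otimes\lambda)(f^\sharp(\ub(x)h))\psi(\tr x_{12})\,dx$. By \eqref{eq:Zb},
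\[
\int Z_s(u(b)\hat\alpha)\,db=\int_{\Sym^0}W(\ub(z^A)\hat\alpha)\,dz^A=|\det\alpha|^{-(\ell-1)r}\,W(\hat\alpha).
\]
In the last step we moved $\hat\alpha$ to the left and applied Lemma~\ref{lem:support}, with $i=2$, to $h\mapsto W(\hat\alpha h)$. The two powers of $|\det\alpha|$ cancel the one in \eqref{eq:sharp}. So the scalar is $\mathfrak c(s)$ times \eqref{eq:GL}. Now use Lemma~\ref{lem:GK} and \eqref{eq:Lfactor}.
\end{proof}

\begin{remark}
For odd $m$, this value is exactly \cite[Theorem 66]{K}, which may be quoted in place of \eqref{eq:GL}. We included the reduction because, for even $m$, the formula displayed in the introduction of the arXiv version of \cite{K} has $\wedge^2$ and $\Sym^2$ in the opposite order. Our order is forced by the long roots in Lemma~\ref{lem:GK}. For $m=2$ and $k=1$ it gives the familiar normalizing factor $\prod_{j=1}^rL(2s+2j,\tau,\Sym^2)$ of half-integral weight.
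\end{remark}

\subsection{The Unramified New Way Integral}\label{sec:unr}
Let $T\in\Sym_r(\OO)$ be unimodular. The local kernel in Proposition~\ref{prop:unfold} is
\[
\mathcal K_s(g)=\int_{\Sym^0}\omega(\ub(z)g)\Phi^0(I)\ \lambda\big(f^{\chi_T^{-1}}_{r,s}(\ub(z)g)\big)\,dz .
\]

\begin{proposition}\label{prop:compare}
For all $g\in\wt G$,
\[
\int_{\Sym_r}Z_s(u(b)g)\,\psi(-\tr Tb)\,db=J_r(s+\tfrac r2,1,T)\,\mathcal K_s(g).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:Zb}, the left hand side is
\[
\int_{\Sym^0}\int\lambda\big(D((I,\xi_2,\dots,\xi_\ell),\ub(z)g)\big)\,\psi(\tr\xi_2)\,d\xi_2\cdots d\xi_\ell\,dz .
\]
By Proposition~\ref{prop:descent}, it remains to show that
\[
\int\Omega_T(\ub(z)g)\phi^0(I,\xi_2,\dots,\xi_\ell)\,\psi(\tr\xi_2)\,d\xi_2\cdots d\xi_\ell=\omega(\ub(z)g)\Phi^0(I).
\]
We have $\Omega_T(g)\phi^0=\Phi\otimes\Phi^0\otimes\dots\otimes\Phi^0$ with $\Phi=\omega(g)\Phi^0$. The integral evaluates the Fourier transform in the last $\ell-1$ variables at $(I,0,\dots,0)$. By Fourier inversion in the first variable, \eqref{eq:weil} and $z_{11}=0$, it equals
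\[
\int\psi(-\tr\eta)\,\psi\big(\tr T'(z_{22}+2z_{21}{}^t\eta)\big)\,\Phi^\wedge(\eta)\,d\eta=\psi(\tr T'z_{22})\,\Phi(I-2T'z_{21}).
\]
This is $\omega(\ub(z))\Phi(I)$ by \eqref{eq:omega}.
\end{proof}

\begin{theorem}\label{thm:local}
Let $\varphi^0$ be a spherical vector of $\overline\pi$. Let $l$ be any linear functional on $\overline\pi$ with $l(u(b)\varphi)=\psi(-\tr Tb)\,l(\varphi)$. Then, as power series in $q^{-s}$,
\[
\int_{N\backslash G}l(g\varphi^0)\,\mathcal K_s(g)\,dg=\frac{L(ns+\tfrac12,\pi\times\tau)}{d_r(s,\chi_T^{-1})}\ l(\varphi^0).
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:compare}, the coefficients of $\mathcal K_s$ have compact support modulo $N$, and the left hand side is
\[
J_r(s+\tfrac r2,1,T)^{-1}\ l\Big(\int_GZ_s(g)\,g\varphi^0\,dg\Big).
\]
Apply Proposition~\ref{prop:generating}. By Theorem~\ref{thm:J} and \eqref{eq:dmult}, we have $J_r(s+\tfrac r2,1,T)\,d_{2r}(s,1)=d_r(s,\chi_T^{-1})$.
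\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We return to the number field. For part (1) we argue as in \cite{PS-R}. Fix $s$ with large real part. By Proposition~\ref{prop:unfold} and absolute convergence, $\mathcal I$ is the limit of $\mathcal I_{S'}$ as $S'$ increases through finite sets containing $S$.

Let $\nu\notin S'$. Fix $g\in\wt G(F_{S'})$ and the components of $\varphi$ away from $\nu$. Then $\varphi_T(g)$ defines a functional on $\overline\pi_\nu$ as in Theorem~\ref{thm:local}. By Fubini's theorem, the integral at $\nu$ converges absolutely for almost all values of the other variables which contribute. So it is the sum of the power series in Theorem~\ref{thm:local}. Hence
\[
\mathcal I_{S'\cup\{\nu\}}=\frac{L(ns+\tfrac12,\pi_\nu\times\tau_\nu)}{d_{r,\nu}(s,\chi_T^{-1})}\ \mathcal I_{S'} .
\]
Since $\pi$ and $\tau$ are unitary, the Euler products converge, and part (1) follows.

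The first statement of part (2) follows, after translating $\varphi$, from the next lemma. It is proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:nonsingular}
There is an invertible $T\in\Sym_r(F)$ such that $\varphi_T\ne0$ for some $\varphi\in\overline\pi$.
\end{lemma}

Assume $\varphi_T(1)\ne0$. Choose $\Phi_S$ with $\Phi_S(I)\ne0$, and a vector $w_1$ with $\lambda_S(w_1)\ne0$. Let $\zeta_1\in C_c^\infty(GL_r(F_S))$ and $\zeta_2\in C_c^\infty(\Sym_{\ell r}(F_S))$ be nonzero nonnegative functions supported near $I$ and $0$.

Write $\zeta_1(\alpha)=\int\zeta(y)\psi(\tr\alpha y)\,dy$ with $\zeta\in\mathcal S(\Mat_r(F_S))$. Put $w=\int\zeta(y)\,v(y)w_1\,dy$, where $v(y)\in V$ has $v_{12}=y$ as its only off-diagonal block. Then
\[
\lambda_S(\diag(\alpha,I)w)=\zeta_1(\alpha)\,\lambda_S(\diag(\alpha,I)w_1).
\]
Let $f_{s,S}$ be the section supported in the open cell with $f_{s,S}(\ub(z))=\zeta_2(z)w$. In $\mathcal I_S$ write $g=\hat\alpha\ub(b)$, move $\hat\alpha$ to the left, and regard $b$ as $z_{11}$. For a constant $s_1$ we obtain
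\[
\iint\varphi_T(\hat\alpha\ub(z_{11}))\ \omega(\ub(z))\Phi_S(\alpha)\ \lambda_S(\diag(\alpha,I)w_1)\,|\det\alpha|^{s+s_1}\zeta_1(\alpha)\zeta_2(z)\,dz\,d\alpha .
\]
The integrand has compact support, so this is entire. The factor which multiplies $\zeta_1\zeta_2$ is continuous in $(\alpha,z,s)$, and at $(\alpha,z)=(I,0)$ it is a nonzero constant. So the integral has no zero on a given compact set once the supports are small enough. \qed

\section{Proofs of Lemmas~\ref{lem:conv} and \ref{lem:nonsingular}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
Let $\|\cdot\|$ be an adelic norm, and let $\mathrm{ht}(L)$ be the height of a Pl\"ucker vector of $L$. The letter $C$ denotes constants independent of $s$. The function $\Theta(h)=\sum_\xi|\omega(h)\Phi(\xi)|$ is left $R'(F)$-invariant, and $\Theta(h)\ll\|h\|^C$.

The map $L\mapsto X(L)$ is a morphism on each of finitely many locally closed sets, and $G\to G/P_G$ has sections over a finite open cover. So there are $\gamma_L\in G(F)$ with $\gamma_LX(L)=E_1$ and $\|\gamma_L\|\ll\mathrm{ht}(L)^C$. The integral to be bounded is
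\[
\int_{[R]}|\varphi(h)|\sum_L\Theta(\gamma_Lh)\,|f_L(h)|\,dh,
\]
where $L$ now runs over all rational Lagrangians.

For $L=\gamma^{-1}F^{\ell r}$, let $\hat\alpha$ be the Levi component of $\gamma h$ in the Iwasawa decomposition, and put $\delta_L(h)=|\det\alpha|$. Then $\delta_L(h)^{-1}$ is the height of the translate by $h^{-1}$ of the Pl\"ucker vector. So $\mathrm{ht}(L)\ll\|h\|^C\delta_L(h)^{-1}$, and the sum is
\[
\ll\|h\|^C\sum_L\delta_L(h)^{-C}|f_L(h)| .
\]
The last sum is the series of absolute values of an Eisenstein series at $s-C$. For $\mathrm{Re}(s)$ large it is dominated by a convergent spherical Borel Eisenstein series, so it has moderate growth. Since $\varphi$ is rapidly decreasing, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nonsingular}]
For linear groups this is a theorem of Li \cite{Li}. We give an argument in the same spirit which applies to covers. Let $i$ be the largest rank of a matrix $T$ such that $\varphi_T\ne0$ for some $\varphi$. By cuspidality $i\ge1$. Suppose that $i<r$. We may take $T=T_1\oplus0$ with $T_1$ invertible.

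Consider the unipotent radical of the standard parabolic subgroup with Levi part $GL_i\times Sp_{2(r-i)}$. Integrate $\varphi$ over its automorphic quotient against a theta series with central character given by $T_1$ and Schwartz function $\phi$. This gives a Fourier--Jacobi coefficient $\Psi$ on $\wt{Sp}_{2(r-i)}(\A)$. Let $\Omega$ be the Weil representation involved. Unfolding the theta series gives
\[
\Psi_{T_2}(h)=\int_{\Mat_{i\times(r-i)}(\A)}\varphi_{T_1\oplus T_2}(\hat v_xh)\ \Omega(h)\phi(x)\,dx,\qquad v_x=\begin{pmatrix}I&x\\&I\end{pmatrix}.
\]
By the maximality of $i$, this vanishes for $T_2\ne0$. So $\Psi$ is left invariant under the adelic Siegel unipotent radical, as well as under the rational points. These generate a dense subgroup of $Sp_{2(r-i)}(\A)$, so $|\Psi|$ is constant.

Since $\varphi$ is bounded, the formula with $T_2=0$ gives $|\Psi(\hat\alpha)|\ll|\det\alpha|^{-i/2}$. Letting $|\det\alpha|\to\infty$, we get $\Psi=0$ for every $\phi$. Hence $\varphi_T(1)=0$ for every $\varphi$, a contradiction.
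\end{proof}

\end{document}
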